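# Exact Lagrangians of every genus in Milnor fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating proved that the Milnor fibre of every non-simple isolated hypersurface singularity in three variables contains an exact Lagrangian torus. We show that, apart from the three parabolic families, each of these Milnor fibres contains closed exact Lagrangian surfaces of every genus. This determines the orientable topological types of closed exact Lagrangians in all four-dimensional hypersurface Milnor fibres. We also prove an existence theorem in all higher dimensions and a realisation theorem for homology classes.

## 1. Introduction

Let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$, $n\ge2$, be an isolated singularity, and let $M_f$ be its completed Milnor fibre. All Lagrangians are embedded and connected. Singularities are named up to adding squares of new variables. The singularity $T_{p,q,r}$, given by $x^p+y^q+z^r+axyz$, is *parabolic* if $\frac1p+\frac1q+\frac1r=1$ and *hyperbolic* if $\frac1p+\frac1q+\frac1r<1$.

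### Previous results

- For $n=2$ and $f$ simple, closed exact Lagrangians in $M_f$ are spheres (Ritter [R]).
- For $n=2$ and $f$ not simple, $M_f$ contains an exact torus which has Maslov class zero and is primitive in homology. For $n>2$ it contains an exact $S^1\times S^{n-1}$ (Keating [K2]). For $n=2$ there are infinitely many such tori (Vianna [V], Capovilla-Searle [CS]).
- A given connected sum of tori and Klein bottles has infinitely many exact embeddings in the Milnor fibre of $x^2+y^4+z^r$, provided $r$ is large *depending on the surface* (Keating [K3]).
- There are Stein surfaces with infinitely many exact Lagrangians of one fixed higher genus (Casals–Gao [CG]).
- Y. Li [Li] predicted exact surfaces of genus two in the Milnor fibre of $x^a+y^b+z^c$ whenever $\frac1a+\frac1b+\frac1c<1$.
- Lazarev [La] constructed high-dimensional Weinstein domains containing arbitrarily large finite collections of closed exact Lagrangians of distinct homotopy types. He noted that it was unknown whether one Weinstein domain can contain infinitely many.

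### New results

**Theorem 1.** *Let $n=2$. The set of genera of closed orientable exact Lagrangian surfaces in $M_f$ is*
$$
\begin{cases}\{0\}&\text{if } f \text{ is simple},\\ \{0,1\}&\text{if } f \text{ is parabolic},\\ \{0,1,2,3,\dots\}&\text{otherwise.}\end{cases}
$$
*In the last case, each genus is realised by infinitely many exact Lagrangians which have Maslov class zero, are primitive in homology, and are smoothly isotopic but pairwise not Hamiltonian isotopic.*

The new part is the last case. Write $N_g=\#_g(S^1\times S^{n-1})$, with $N_0=S^n$.

**Theorem 2.** *Let $n\ge2$, and suppose $f$ is neither simple nor parabolic. For every $g\ge0$, $M_f$ contains a closed exact Lagrangian $L_g$ of Maslov class zero which is homeomorphic to $N_g$. It has intersection number $\pm1$ with some class in $H_n(M_f;\mathbb Z)$, so it is primitive in homology.*

This confirms Li's prediction. Shrinking by the Liouville flow, it also answers Lazarev's question affirmatively in every dimension $2n\ge4$.

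**Theorem 3.** *Let $n=2$, and suppose $f$ is not simple, parabolic or hyperbolic. Let $\alpha\in H_2(M_f;\mathbb Z)$ satisfy $\alpha\cdot H_2(M_f;\mathbb Z)=\mathbb Z$. Then $\alpha$ is represented by a closed oriented exact Lagrangian if and only if $\alpha^2\ge-2$. The Lagrangian can be chosen to have Maslov class zero.*

For example, take $x^a+y^b+z^c$ with pairwise coprime exponents and $\frac1a+\frac1b+\frac1c<1$. Its intersection form is unimodular, so every primitive class of square at least $-2$ is represented.

We make no claim about non-orientable surfaces, or about homology classes outside the scope of Theorem 3.

### Method

Section 2 shows that an exact $S^1\times S^{n-1}$ meeting a Lagrangian sphere transversely once gives rise to all the $L_g$. The key point is that the wave front of a point in $S^1\times S^{n-1}$ can bound an immersed ball whose multiplicities are only $g-1$, $g$ and $g+1$. Such a front is alternating, so it has a conjugate Lagrangian filling in the sense of Shende–Treumann–Williams–Zaslow [STWZ] (see [KW] for higher dimensions). We construct this filling directly. Section 3 uses real structures to find the required pair in $M_f$. Section 4 deduces the theorems.

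## 2. Fillings of a cotangent sphere

**Proposition 2.1.** *Let $n\ge2$, $g\ge1$ and $Q=S^1\times S^{n-1}$. There is a properly embedded exact Lagrangian $L\subset T^*Q$ of Maslov class zero which agrees with a cotangent fibre outside a compact set. Its intersection with a large disc bundle is homeomorphic to $N_g$ minus an open ball.*

### 2.1. An immersed ball

Choose a small open geodesic ball $E_0$, of radius $\delta$, in the unit sphere $S^{n-1}$. Choose $R\in SO(n)$ such that the balls $E_j=R^jE_0$, $0\le j\le g$, have disjoint closures. Write
$$
Q=\widetilde Q/\langle\gamma\rangle,\qquad \widetilde Q=\mathbb R\times S^{n-1},\qquad \gamma(t,p)=(t+1,R^{-1}p).
$$
Thus $Q$ is $[0,1]\times S^{n-1}$ with $(1,p)$ identified with $(0,Rp)$, and $\gamma$ is an isometry of the product metric. Put
$$
K'=[0,g+\tfrac12]\times(S^{n-1}\setminus E_0)\subset\widetilde Q .
$$

Let $a=(g+\frac12)/2$, let $e$ be antipodal to the centre of $E_0$, and let $o=(a,e)$. The exponential map at $o$ identifies the solid cylinder
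$$
[-a,a]\times\{|v|\le\pi-\delta\}\subset\mathbb R\times\mathbb R^{n-1}
$$
diffeomorphically with $K'$. Round the two edges of the cylinder very slightly to obtain a smooth $O(n-1)$-invariant convex body $C$. Set $K=\exp_o C$.

Let $\Gamma\subset Q$ be the image of $\partial K$. Up to the rounding, it consists of two *lids*,
$$
\{0\}\times(S^{n-1}\setminus E_0),\qquad \{\tfrac12\}\times(S^{n-1}\setminus E_g),
$$
and the *walls* $[0,1]\times\partial E_j$ for $j<g$, together with $[0,\frac12]\times\partial E_g$. Its only singularities are transverse double crossings along
$$
\{\tfrac12\}\times\partial E_j\quad\text{and}\quad \{1\}\times\partial E_j=\{0\}\times\partial E_{j+1},\qquad 0\le j<g. \tag{2.1}
$$
The rounded edges are disjoint from these crossings.

For $q\in Q\setminus\Gamma$, let $\nu(q)$ be the number of lifts of $q$ lying in $K$. Ignoring the rounding, $\gamma^j(t,p)\in K$ exactly when $0\le t+j\le g+\frac12$ and $p\notin E_j$. Therefore:

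- $\nu=g+1$ in the interior of $W=[0,\frac12]\times\bigl(S^{n-1}\setminus\bigcup_{j=0}^gE_j\bigr)$, with two edges rounded;
- $\nu=g-1$ in the interior of $B=\bigsqcup_{j<g}B_j$, where $B_j=[\frac12,1]\times\overline E_j$;
- $\nu=g$ elsewhere.

Let $\Lambda\subset S^*Q$ be the image of the inward conormal of $\partial K$. It is an embedded Legendrian sphere, because the crossings are transverse.

**Lemma 2.2.** *$\Lambda$ is Legendrian isotopic to a fibre of $S^*Q\to Q$.*

*Proof.* The fibrewise antipodal map preserves fibres, so it suffices to treat the outward conormal.

Let $\|\cdot\|_C$ be the gauge function of $C$, and put
$$
C_s=\{v:\|v\|_C^2+s|v|^2\le1\}\subset C.
$$
For small $s\ge0$, the conormals of $\exp_o\partial C_s$ remain embedded in $S^*Q$, so they form a Legendrian isotopy. Fix a small $s>0$. Then $\partial C_s$ has positive curvature. Its support function $h$ is therefore smooth away from $0$, and $\nabla h$ maps the unit sphere diffeomorphically onto $\partial C_s$.

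Define a Hamiltonian on $T^*\widetilde Q\setminus0$ by $(t,p;\sigma,\xi)\mapsto h(\sigma,\xi)$, using any linear isometry $T_p^*S^{n-1}\cong\mathbb R^{n-1}$. It is well defined by $O(n-1)$-invariance. It is homogeneous of degree one and $\gamma$-invariant, so it induces a contact flow on $S^*Q$.

This Hamiltonian is invariant under parallel transport. Hence the trajectory starting at $\eta\in T_o^*\widetilde Q$ is the parallel transport of $\eta$ along the geodesic with initial velocity $\nabla h(\eta)$. The time-one image of $S_o^*\widetilde Q$ is thus a Legendrian projecting diffeomorphically onto $\exp_o\partial C_s$. It is the outward conormal, since $\eta(\nabla h(\eta))>0$. Projecting to $S^*Q$ proves the lemma. ∎

### 2.2. The filling

Choose a smooth function $\beta$ on $\widetilde Q$ which is negative inside $K$, positive outside $K$, equal to $1$ outside a compact set, and has $0$ as a regular value. Then
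$$
P=(-1)^{g+1}\prod_{j\in\mathbb Z}\beta\circ\gamma^j
$$
is a smooth function on $Q$. Off $\Gamma$ its sign is $(-1)^{g+1+\nu}$. So it is positive exactly on the interiors of $W$ and $B$. Define
$$
\varphi=2\sqrt P\ \text{ on }\operatorname{int}W,\qquad \varphi=-2\sqrt P\ \text{ on }\operatorname{int}B.
$$
Let $L'$ be the closure in $T^*Q$ of the graph of $d\varphi$.

Crossing a sheet of $\Gamma$ inwards increases $\nu$ by one. Hence near each point of $\Gamma$ there are coordinates $x_1,\dots,x_n$ of one of three types:

1. $P=x_1$ and $W=\{x_1\ge0\}$;
2. $P=-x_1$ and $B=\{x_1\le0\}$;
3. $P=x_1x_2$, $W=\{x_1,x_2\ge0\}$ and $B=\{x_1,x_2\le0\}$.

The inward conormals are $dx_1$ and, in type 3, also $dx_2$. Let $\xi_i$ be the dual coordinates. In types 1 and 2, $L'$ is given by
$$
x_1=\pm w^2,\qquad \xi=w^{-1}(1,0,\dots,0),\qquad w>0. \tag{2.2}
$$
In type 3 it is given by
$$
(x_1,x_2)=(\rho e^{-s},\rho e^{s}),\qquad \xi=(e^s,e^{-s},0,\dots,0),\qquad (\rho,s)\in\mathbb R^2. \tag{2.3}
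$$
The remaining base coordinates are free.

In (2.3) we have $\varphi=2\rho$ and $\sum\xi_i\,dx_i=2\,d\rho$. Thus $L'$ is a smooth, properly embedded, exact Lagrangian.

**Behaviour at infinity.** Compactify $T^*Q$ radially by adding $S^*Q$. Near $s=+\infty$, put $w=e^{-s}$. Then (2.3) becomes
$$
x_1=w^2x_2,\qquad \xi=w^{-1}(1,w^2,0,\dots,0).
$$
The end $s=-\infty$ is symmetric. Together with (2.2), this shows that the closure $\overline{L'}$ is a compact smooth submanifold, transverse to $S^*Q$, with boundary $\Lambda$.

**Maslov class.** Away from the hypersurface $\{\rho=0\}$, $L'$ is transverse to the cotangent fibres. Any loop can be homotoped to cross this hypersurface finitely often, along arcs with $s=0$ in charts (2.3). Its Maslov index is the sum of the local contributions of these crossings.

The local model is always the same. So all crossings from $B$ to $W$ contribute the same integer, and crossings from $W$ to $B$ contribute its negative. A loop has equally many of each, so the Maslov class vanishes. As $Q$ is orientable, it follows that $L'$ is orientable.

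### 2.3. Topology of the filling

The projection $\overline{L'}\to W\cup B$ is one-to-one except over the edges (2.1). Each edge is replaced by a band $\partial E_j\times[-\infty,\infty]$, with second coordinate $s$. Thus $\overline{L'}$ is obtained by bevelling these edges of $W$ and of the $B_j$ and gluing corresponding bevels. Under this gluing, walls continue as walls and lids continue as lids.

Sliding each bevel onto the adjacent wall does not change the resulting manifold. We may therefore use the following gluings, for small $\epsilon$, for $0\le t\le\epsilon$ and for $p\in\partial E_j$:
$$
B_j\ni(\tfrac12+t,p)\sim(\tfrac12-t,p)\in W,\qquad B_j\ni(1-t,p)\sim(t,Rp)\in W .
$$

The space $W$ is the slab $[0,\frac12]\times S^{n-1}$ with $g+1$ holes drilled through it. Cut each $B_j$ into two end slices of thickness $\epsilon$ and a middle slice. One end slice plugs the top of hole $j$. The other plugs the bottom of hole $j+1$.

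After these plugs are inserted, the slab has $g-1$ interior cavities and one dent in each of its two original boundary spheres. It is therefore $S^n$ minus the interiors of $g+1$ disjoint standard balls $A_0,\dots,A_g$, where $A_j$ corresponds to hole $j$. The middle slice of $B_j$ is a 1-handle joining $\partial A_j$ to $\partial A_{j+1}$.

Now perform $g$ zero-surgeries on $S^n$, at the centres of the feet of these handles. Each new neck $I\times S^{n-1}$ splits into two 1-handles. With the appropriate framings, the resulting closed manifold is the union of $\overline{L'}$ and the ball $A_0\natural\cdots\natural A_g$. It is orientable because $\overline{L'}$ is, so it is $N_g$. Hence $\overline{L'}$ is homeomorphic to $N_g$ minus an open ball.

### 2.4. Straightening the end

Identify a neighbourhood of $\Lambda$ with a neighbourhood of the zero section in $(J^1\Lambda,\,dz-p\,dq)$. On the cone over this neighbourhood, the Liouville form is
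$$
r(dz-p\,dq)=d(rz)-(z\,dr+rp\,dq),\qquad r>0.
$$
Since $\overline{L'}$ is smooth and transverse to the boundary, for large $r$ the Lagrangian $L'$ is a graph $p=p(q,r)$, $z=z(q,r)$, with $p,z=O(1/r)$. Exactness gives a function $G(q,r)$ with $dG=z\,dr+rp\,dq$. It satisfies $G=O(\log r)$.

Replace $G$ by $\chi(r/r_0)G$, where $\chi=1$ on $(0,1]$ and $\chi=0$ on $[2,\infty)$. For large $r_0$, the new functions $p$ and $z$ are uniformly small on $r\ge r_0$, so the graph stays in the chosen neighbourhood. Linear interpolation gives an exact Lagrangian isotopy from $L'$ to a Lagrangian that equals the cone over $\Lambda$ outside a compact set.

Finally, extend the isotopy of Lemma 2.2 to a contact isotopy. Lift it to a homogeneous Hamiltonian isotopy, and cut off the Hamiltonian near the zero section. The time-one image of our Lagrangian is the required $L$. This proves Proposition 2.1. ∎

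**Corollary 2.3.** *Suppose $M_f$ contains an exact Lagrangian $Q\cong S^1\times S^{n-1}$ of Maslov class zero, and a Lagrangian sphere $S$ meeting $Q$ transversely in exactly one point. Then for every $g\ge0$ it contains an exact Lagrangian $L_g$ of Maslov class zero, homeomorphic to $N_g$, with $L_g\cdot Q=\pm1$.*

*Proof.* Take $L_0=S$. For $g\ge1$, choose a Weinstein disc bundle neighbourhood $U$ of $Q$ in which $S\cap U$ is a cotangent disc. Apply a diffeomorphism of $Q$ and a fibrewise rescaling to $L$, so that it agrees with this disc near $\partial U$. Put
$$
L_g=(L\cap U)\cup(S\setminus U).
$$
This is homeomorphic to $N_g$ by the Alexander trick.

Since $Q$ is exact, the Liouville forms of $M_f$ and $T^*Q$ differ on $U$ by an exact form. Since $Q$ has Maslov class zero, their gradings on $U$ are homotopic. So the Liouville and Maslov classes of $L_g$ vanish on $L\cap U$. The complement of $L\cap U$ is a disc of dimension at least two, so both classes vanish on $L_g$.

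Lastly, $[L_g]-[S]$ is represented by a cycle in $U$, so it is a multiple of $[Q]$. As $Q\cdot Q=\pm\chi(Q)=0$, we get $L_g\cdot Q=S\cdot Q=\pm1$. ∎

## 3. Finding $Q$ and $S$

**Proposition 3.1.** *If $f$ is neither simple nor parabolic, then $M_f$ contains a pair $Q,S$ as in Corollary 2.3.*

### 3.1. Three model singularities

Use coordinates $\zeta=(x,y,z,u)\in\mathbb C^3\times\mathbb C^{n-2}$, and write $u^2=\sum u_i^2$. Let $(l,j,k)$ be one of
$$
(0,0,6),\qquad(0,1,4),\qquad(1,0,3).
$$
In each case $3l+2j+k=6$. We use two known facts.

- **Classification** ([AGV, Vol. I, §§15–16]). Every singularity that is neither simple nor parabolic is adjacent to $T_{2,3,7}$, $T_{2,4,5}$ or $T_{3,3,4}$. These are, respectively, the types of the three germs $x^2z^l+y^3z^j+y^2z^{2-l}+z^{k+1}$, with any nonzero coefficients.
- **Embeddings** ([K1, Lemma 9.9], [K2, §2]). If $f$ is adjacent to $G$, then a compact Milnor fibre of $G$ has an exact symplectic embedding in $M_f$. The completed Milnor fibre of $T_{p,q,r}$ is independent of the coordinates and of the parameter $a$.

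Milnor fibres are simply connected for $n\ge2$, so these embeddings preserve Maslov classes. After shrinking by the Liouville flow, it therefore suffices to treat one germ of each of the three types. Put
$$
m_1=x^2z^l,\qquad m_2=y^3z^j,\qquad m_3=z^k,\qquad c=\tfrac12m_1+\tfrac13m_2+\tfrac16m_3,
$$
$$
F_s=sc-xyz+u^2,\qquad G_s=F_s+z^{k+1}.
$$
Substituting $X=x-yz^{1-l}$ and $Y=y-z^{2-l-j}$ gives
$$
G_1=\tfrac12X^2z^l+\tfrac13Y^3z^j+\tfrac12Y^2z^{2-l}+z^{k+1}+u^2.
$$
So the three germs $G_1$ have the required types.

We have
$$
m_1^3m_2^2m_3=(xyz)^6. \tag{3.1}
$$
Give the variables the positive weights for which $m_1,m_2,m_3$ and $u^2$ have weight one. Then $xyz$ has weight one, and $z$ has weight $1/k$. For $r>0$, let $D_r$ multiply each coordinate by $r$ raised to its weight.

**Lemma 3.2.** *If $a_1,a_2,a_3>0$ and $a_1^3a_2^2a_3\ne1$, then*
$$
\tfrac{a_1}2m_1+\tfrac{a_2}3m_2+\tfrac{a_3}6m_3-xyz+u^2
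$$
*has no critical point other than $0$.*

*Proof.* At a critical point $u=0$. Applying $x\partial_x$, $y\partial_y$ and $z\partial_z$ gives $a_1m_1=a_2m_2=a_3m_3=xyz$. By (3.1) this common value is zero, so $z=0$. In each of the three cases, the partial derivatives at $z=0$ then force $x=y=0$. ∎

### 3.2. Transporting a Lagrangian relative to the real locus

Let $O=\mathbb R_{>0}^3\times\mathbb R^{n-2}$. Call a polynomial *admissible* if it has the form
$$
H=p(x,y,z)-xyz+u^2,
$$
where $p$ has nonnegative coefficients and $p(0)>0$. Such an $H$ is positive on $\partial O$. Hence $\{H=0\}\cap O$ is open and closed in the real locus of $\{H=0\}$.

A *potential* is a smooth strictly plurisubharmonic function $\psi$ on $\mathbb C^{n+1}$ which is invariant under complex conjugation $\sigma$. It defines a form $\lambda_\psi=-\frac14d\psi\circ i$, with $\sigma^*\lambda_\psi=-\lambda_\psi$.

A *dual* in $\{H=0\}$ is a submanifold $Q\cong S^1\times S^{n-1}$ of the smooth locus such that:

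- $Q$ is exact Lagrangian for some potential;
- $Q$ has Maslov class zero with respect to the residue volume form $\Omega=d\zeta/dH$;
- $Q$ meets $\{H=0\}\cap O$ in exactly one point, transversely within $\{H=0\}$.

This notion is preserved by the rescalings $D_r$.

**Lemma 3.3.** *Let $H_t$, $0\le t\le1$, be a smooth family of admissible polynomials.*

*(a) If $\{H_0=0\}$ contains a dual $Q_0$, then for small $t$ the hypersurface $\{H_t=0\}$ contains a dual $Q_t$, with $Q_t\to Q_0$ as $t\to0$.*

*(b) Let $\phi=|A\zeta|^2$, with $A$ a positive diagonal matrix. Suppose every $\{H_t=0\}$ is smooth in $\{\phi\le1\}$ and transverse to $\{\phi=1\}$. Put $V_t=\{H_t=0,\ \phi\le1\}$. If the interior of $V_0$ contains a dual, then the interior of $V_1$ contains a dual for the potential $\phi$.*

*Proof.* (a) Identify a neighbourhood of $Q_0$ smoothly with open subsets of the nearby hypersurfaces. Moser's vector field can be integrated for a short time starting on the compact set $Q_0$. This gives exact Lagrangians $Q_t$. The Maslov class is constant in the family, and the intersection condition is $C^1$-open.

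(b) Let $Q$ be a dual for $\psi$, and choose $b$ with $\max_Q\phi<b<1$. Let $\psi'$ be a regularised maximum of $\psi$ and $\kappa(\phi-b)$. For large $\kappa$, this is a potential equal to $\psi$ near $Q$ and to $\kappa(\phi-b)$ near $\partial V_0$.

Interpolate linearly from $\psi'$ to $\phi$ on $V_0$, and then follow the family $(V_t,\lambda_\phi)$. Trivialise this family $\sigma$-equivariantly. After reparametrisation we obtain a smooth family of Liouville forms $\lambda_t$ on a fixed domain $V$, with $\sigma^*\lambda_t=-\lambda_t$. The sets $V_t\cap O$ become a fixed union $V^+$ of components of $\operatorname{Fix}(\sigma)$.

As in [K2, §5], correct Moser's vector field by a large multiple of the Liouville field:
$$
\iota_{Y_t}d\lambda_t=-\dot\lambda_t-\mu\lambda_t .
$$
For large $\mu$, the field $Y_t$ points inwards along $\partial V$. Its flow therefore consists of $\sigma$-equivariant embeddings $\Psi_t:V\to V$. By Cartan's formula, $\frac d{dt}\Psi_t^*(e^{\mu t}\lambda_t)$ is exact. Thus $\Psi_1(Q)$ is an exact Lagrangian, and its Maslov class is zero by continuity.

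Equivariance and injectivity give $\Psi_t^{-1}(\operatorname{Fix}\sigma)=\operatorname{Fix}\sigma$. By continuity in $t$, it follows that $\Psi_1^{-1}(V^+)=V^+$. Hence $\Psi_1(Q)$ meets $V^+$ transversely in exactly one point. ∎

### 3.3. An explicit dual

Let $v=x$ if $k\in\{4,6\}$, and let $v=z$ if $k=3$. Call the other two of the coordinates $x,y,z$ by the names $v',v''$.

**Lemma 3.4.** *The hypersurface $\{v^2-xyz+u^2+1=0\}$ contains a dual.*

*Proof.* Put $w=v-\frac12v'v''$. The equation becomes
$$
w^2+u^2=\tfrac14(v'v'')^2-1,
$$
which defines a smooth hypersurface. Use the potential $\psi=|v'|^2+|v''|^2+|w|^2+|u|^2$. Let
$$
\Sigma=\{(\vartheta,\mathbf b)\in[0,\pi]\times\mathbb R^{n-1}:|\mathbf b|^2=2\sin\vartheta\}\cong S^{n-1}.
$$
Since $e^{2i\vartheta}-1=2\sin\vartheta\,e^{i(\vartheta+\pi/2)}$, the formulas
$$
v'=\sqrt2\,e^{i\eta},\qquad v''=\sqrt2\,e^{i(\vartheta-\eta)},\qquad (w,u)=e^{i(\vartheta/2+\pi/4)}\,\mathbf b
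$$
embed $S^1\times\Sigma$ in the hypersurface. Let $Q$ be the image. We have
$$
\lambda_\psi|_Q=\bigl(1+\tfrac14|\mathbf b|^2\bigr)d\vartheta=\bigl(1+\tfrac12\sin\vartheta\bigr)d\vartheta.
$$
This is exact, because $\vartheta$ is a real-valued function on $Q$. So $Q$ is an exact Lagrangian.

The conditions $v',v''>0$ force $\eta=\vartheta=0$ and $\mathbf b=0$. This gives a single point, which lies in $O$ because $v=1$ there. The tangent space of $Q$ at this point is
$$
i\mathbb R(1,-1)\oplus e^{i\pi/4}\mathbb R^{n-1}.
$$
It contains no nonzero real vector, so the intersection is transverse.

The Maslov class is the class of the phase map $Q\to S^1$ of $\Omega^2$. Translation in $\eta$ is induced by an ambient circle action preserving $\Omega$, so the phase is constant on the $S^1$ factor. This suffices if $n>2$. If $n=2$, the involution $w\mapsto-w$ preserves $Q$ and $\Omega^2$ and reverses the circle $\Sigma$. So the phase has degree zero on $\Sigma$ as well. ∎

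**Lemma 3.5.** *For every $s_1\in(0,1)$, the hypersurface $\{F_{s_1}+1=0\}$ contains a dual.*

*Proof.* Put $H_{s,a}=F_s+av^2+1$. By Lemmas 3.4 and 3.3(a), $\{H_{s_0,1}=0\}$ contains a dual for some $0<s_0<\min(s_1,\frac13)$. Follow the two line segments
$$
(s_0,1)\longrightarrow(s_0,0)\longrightarrow(s_1,0).
$$

The weight-one part of $H_{s,a}$ is $F_s+ax^2$ if $k\in\{4,6\}$, and $F_s$ if $k=3$. Along the path, both $s(s+2a)$ and $s$ are less than $1$. By Lemma 3.2, the weight-one part has no critical point other than $0$.

Next we check that each $\{H_{s,a}=0\}$ is smooth. This follows from the weighted Euler identity unless $k=3$ and $a>0$. In that case, at a singular point we have $u=0$, and the Euler identity gives $az^2=-3$. So $z$ is nonzero and purely imaginary.

Put $\theta=xyz$. The equations from $x\partial_x$ and $y\partial_y$ give $sx^2z=sy^3=\theta$. Hence $\theta^5z^3=s^5\theta^6$, so $\theta$ is $0$ or $s^{-5}z^3$. In both cases $\operatorname{Re}\theta=0$. But $H_{s,a}=0$ gives $\theta=sz^3-12$, a contradiction.

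As $r\to\infty$, the polynomial $r^{-1}H_{s,a}\circ D_r$ converges to the weight-one part, uniformly along the path. The zero set of that part is smooth away from $0$ and tangent to the weighted Euler field, so it is transverse to the unit sphere. For large $r$, all the hypersurfaces are therefore transverse to $\{|D_r^{-1}\zeta|=1\}$, and this ellipsoid encloses the initial dual. Apply Lemma 3.3(b) to the two segments. ∎

### 3.4. Proof of Proposition 3.1

Fix a Milnor ball $\mathbb B$ for $G_1$, and put
$$
V_{s,\epsilon}=\{G_s+\epsilon=0\}\cap\mathbb B.
$$
For $(s,\epsilon)$ in a small complex polydisc about $(1,0)$, these hypersurfaces are smooth near $\partial\mathbb B$ and transverse to it. The parameters of the singular ones form a proper analytic subset, whose complement is connected. So every smooth $V_{s,\epsilon}$, with the standard Liouville form, has completion exact symplectomorphic to $M_{G_1}$.

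**The sphere.** Take real $s\in[\frac12,1)$ and $\epsilon>0$. Put $S=\{G_s+\epsilon=0\}\cap O$. On $S$,
$$
sc+z^{k+1}+|u|^2\le xyz.
$$
In particular $m_1,m_2\le6xyz$, so (3.1) gives $xyz\le6^5z^k$. The weighted arithmetic–geometric mean inequality gives $c\ge xyz$, so $z^{k+1}\le(1-s)xyz$. Therefore
$$
z\le6^5(1-s),\qquad \max(x^2z^l,\ y^3z^j,\ |u|^2)\le6^6z^k.
$$
Since $l,j<k$, we can fix $s<1$ so close to $1$ that $S\subset\operatorname{int}\mathbb B$ for all $\epsilon>0$, and $(s,0)$ lies in the polydisc. For all small $\epsilon>0$, the hypersurface $V_{s,\epsilon}$ is smooth, because $G_s$ has finitely many critical values.

Use $\log x,\log y,\log z$ and $u'=u/\sqrt{xyz}$ as coordinates on $O$. Then
$$
S=\{\Phi+|u'|^2=1\},\qquad \Phi=\frac{sc+z^{k+1}+\epsilon}{xyz}.
$$
The function $\Phi$ is a positive combination of exponentials of five linear forms. By (3.1), the three exponent vectors coming from $c$ surround the origin in the plane of weight zero. The other two lie on opposite sides of that plane. Thus $\Phi+|u'|^2$ is proper and has positive definite Hessian.

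At $D_{\sqrt\epsilon}(1,1,1,0)$ its value is $s+\epsilon^{1/(2k)}+\epsilon^{1/2}$, which is less than $1$ for small $\epsilon$. Hence $S$ is an $n$-sphere. It is Lagrangian because it is a component of the real locus.

**The dual.** We have
$$
\epsilon^{-1}(G_s+\epsilon)\circ D_\epsilon=F_s+1+\epsilon^{1/k}z^{k+1}.
$$
By Lemmas 3.5 and 3.3(a), the zero set of the right-hand side contains a dual for small $\epsilon$, and this dual stays bounded as $\epsilon\to0$. Its image under $D_\epsilon$ is a dual in the interior of $V_{s,\epsilon}$.

Apply Lemma 3.3(b) to the constant family. This gives a dual $Q\subset V_{s,\epsilon}$ for the standard Liouville form. By definition, $Q$ meets $S$ transversely in exactly one point. ∎

## 4. Proofs of the theorems

**Theorem 2** follows from Proposition 3.1 and Corollary 2.3. ∎

### Proof of Theorem 1

A closed oriented Lagrangian surface of genus $g$ has self-intersection $2g-2$. Spheres always occur, as vanishing cycles. For simple singularities nothing else occurs, by [R]. For parabolic singularities the intersection form is negative semidefinite, so $g\le1$, and tori occur by [K2]. In all other cases Theorem 2 gives every genus.

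It remains to produce infinitely many surfaces from $L=L_g$. We adapt Seidel's grading argument [S2].

We first find disjoint Lagrangian spheres $A,A'$ with $L\cdot A\ne0$ and $L\cdot A'\ne0$. The singularity $f$ is adjacent to $D_4$. Hence $M_f$ contains vanishing cycles $Z_0,\dots,Z_3$ such that $Z_1,Z_2,Z_3$ are pairwise disjoint and $Z_0\cdot Z_i=1$ for $i=1,2,3$.

The vanishing classes span $H_2(M_f)$ and form a single monodromy orbit up to sign [AGV, Vol. II, §3]. Since $[L]$ pairs nontrivially with some class, we may move the configuration by Dehn twists so that $L\cdot Z_0\ne0$.

If two of $Z_1,Z_2,Z_3$ pair nontrivially with $L$, take those. Otherwise two of them pair trivially with $L$. Their images under the Dehn twist in $Z_0$ are disjoint and have classes $[Z_i]+[Z_0]$, so we take these images.

Let $\tau$ be the Dehn twist in $A$, supported away from $A'$. With its natural grading, it fixes the graded Lagrangian $A'$ and sends $A$ to the shift $A[-1]$ [S2]. The $\mathbb Z$-graded Floer groups $HF^*(A,L)$ and $HF^*(A',L)$, over $\mathbb Z/2$, are finite-dimensional. They are nonzero because their Euler characteristics are nonzero.

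Suppose $\tau^mL$ is Hamiltonian isotopic to $L$. Then $\tau^mL\simeq L[d]$ as graded Lagrangians, for some $d$. The isomorphism
$$
HF^*(A',\tau^mL)\cong HF^*(A',L)
$$
forces $d=0$. The isomorphism
$$
HF^*(A,\tau^mL)\cong HF^*(A[m],L)
$$
then forces $m=0$. Since $\tau^2$ is smoothly isotopic to the identity [S1], the surfaces $\tau^{2m}L$, $m\in\mathbb Z$, form the required family. ∎

### Proof of Theorem 3

The condition $\alpha^2\ge-2$ is necessary by the self-intersection formula. For the converse, write $\mathsf M=H_2(M_f;\mathbb Z)$. This is an even lattice, possibly degenerate. We use the following result of Ebeling ([E1]; see also [E2, Theorems 33 and 34]).

> If $f$ is not simple, parabolic or hyperbolic, then $\mathsf M$ contains an orthogonal sum $U\oplus U'$ of two unimodular hyperbolic planes. The monodromy group consists of all isometries of real spinor norm one that act trivially on the cokernel of $\mathsf M\to\operatorname{Hom}(\mathsf M,\mathbb Z)$.

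Every monodromy element is induced by a product of symplectic Dehn twists. Put $g=1+\alpha^2/2$ and $\beta=[L_g]$. Then $\beta^2=\alpha^2$ and $\beta\cdot\mathsf M=\mathbb Z$. It suffices to show that $\alpha$ and $\beta$ lie in the same monodromy orbit. This is Eichler's argument (compare [GHS]), which we include because $\mathsf M$ may be degenerate.

For $e^2=0$ and $a\cdot e=0$, consider the isometry
$$
t(e,a)v=v-(a\cdot v)e+(e\cdot v)a-\tfrac12a^2(e\cdot v)e.
$$
It acts trivially on the cokernel above. Its real spinor norm is one, because scaling $a$ connects it to the identity over $\mathbb R$. So it lies in the monodromy group.

Identify $U\oplus U'$ with the integer $2\times2$ matrices, with form $2\det$ and with $U'$ the diagonal matrices. Elementary row and column operations are transformations $t(e,a)$. By the Euclidean algorithm, we may move $\alpha$ and $\beta$ separately into $U^\perp$.

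Choose $\alpha',\beta'\in U^\perp$ with $\alpha\cdot\alpha'=\beta\cdot\beta'=1$. Let $e,e^*$ be an isotropic basis of $U$ with $e\cdot e^*=1$. Using $\alpha^2=\beta^2$, we compute
$$
\alpha\ \xrightarrow{\ t(e,\alpha')\ }\ \alpha-e\ \xrightarrow{\ t(e^*,\,\alpha-\beta)\ }\ \beta-e\ \xrightarrow{\ t(e,-\beta')\ }\ \beta .
$$
Thus a product of Dehn twists carries $L_g$ to an exact Lagrangian of Maslov class zero representing $\alpha$. ∎

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of differentiable maps*, Vols. I and II, Birkhäuser, 1985 and 1988.

[CG] R. Casals, H. Gao, *Infinitely many Lagrangian fillings*, arXiv:2001.01334.

[CS] O. Capovilla-Searle, *Exact Lagrangian tori in symplectic Milnor fibers constructed with fillings*, arXiv:2201.03081.

[E1] W. Ebeling, *An arithmetic characterisation of the symmetric monodromy groups of singularities*, Invent. Math. 77 (1984).

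[E2] W. Ebeling, *Distinguished bases and monodromy of complex hypersurface singularities*, arXiv:1905.12435.

[GHS] V. Gritsenko, K. Hulek, G. K. Sankaran, *Abelianisation of orthogonal groups and the fundamental group of modular varieties*, J. Algebra 322 (2009).

[K1] A. Keating, *Dehn twists and free subgroups of symplectic mapping class groups*, J. Topol. 7 (2014).

[K2] A. Keating, *Lagrangian tori in four-dimensional Milnor fibres*, Geom. Funct. Anal. 25 (2015); arXiv:1405.0744.

[K3] A. Keating, *Families of monotone Lagrangians in Brieskorn–Pham hypersurfaces*, arXiv:2002.00286.

[KW] C. Kuo, H. Williams, *Tropical Lagrangian coamoebae and generalized dimer models*, arXiv:2412.18071.

[La] O. Lazarev, *Maximal contact and symplectic structures*, arXiv:1810.11728.

[Li] Y. Li, *Exact Calabi–Yau categories and odd-dimensional Lagrangian spheres*, arXiv:1907.09257.

[R] A. Ritter, *Deformations of symplectic cohomology and exact Lagrangians in ALE spaces*, Geom. Funct. Anal. 20 (2010).

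[S1] P. Seidel, *Lagrangian two-spheres can be symplectically knotted*, J. Differential Geom. 52 (1999).

[S2] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000).

[STWZ] V. Shende, D. Treumann, H. Williams, E. Zaslow, *Cluster varieties from Legendrian knots*, arXiv:1512.08942.

[V] R. Vianna, *Infinitely many monotone Lagrangian tori in del Pezzo surfaces*, Selecta Math. 23 (2017).
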